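# Universal Dynamics and High Dimensional Chaos in the Gain-Loss Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gain-loss nonlinear Schrödinger equation on a ring models spin wave envelopes in active feedback loops. Simulations have found nine long lived behaviors in it, including chaos of low dimension. We prove that its repertoire is unlimited. Up to a torus of phases, every smooth flow on a closed manifold is reproduced, to any prescribed accuracy, on a manifold of solutions that is invariant for all time. The coefficients are explicit constants, and gain and loss may be arbitrarily weak compared with dispersion and nonlinearity. The results include: (1) attracting manifolds near which every solution has as many positive Lyapunov exponents as desired, for cubic gain balanced by linear and quintic loss; (2) the same dynamics on manifolds with finitely many unstable normal directions, for linear gain balanced by cubic loss; and (3) persistence on open subsets of the six dimensional parameter space. The proofs use no numerical computation.

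## 1. Introduction

Schrödinger equations with amplification and damping describe lasers and other media near an oscillatory instability [1], polariton condensates [2], and spin waves circulating in magnetic film feedback rings [3]. In each setting one would like to know which motions can survive after transients have died away.

For feedback rings, Anderson, Ryan, Wu and Carr [4] addressed this question in a large numerical survey of the gain-loss nonlinear Schrödinger equation (GLNLS). They identified nine behaviors lasting for milliseconds, among them modulated soliton trains with estimated correlation dimensions $1.26$ and $1.66$. Several of their patterns were later seen in the laboratory [5]. They did not recover the dimension $3.83$ measured in [3], and they left open the existence of chaotic attractors of higher dimension.

To our knowledge, chaos of any dimension has not been proved for the GLNLS. There are further simulations [6] and formal reductions of Ginzburg-Landau equations to the Lorenz system [7, 8]. Proofs exist for related equations with diffusion, which the GLNLS lacks. Turaev and Zelik [9] obtained space-time chaos when phase symmetry is broken. Ovsyannikov, Turaev and Zelik [10] found Shilnikov chaos in the limit of large third order dispersion. Cadiot [11] recently gave a computer assisted construction of a horseshoe for the Navier-Stokes equations.

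Arbitrary finite dimensional dynamics has been realized in other partial differential equations by Poláčik [12], Vakulenko [13], Tao [14] and Torres de Lizaur [15]. Those constructions encode the target in a function appearing in the equation, such as a source, a potential or a metric. The GLNLS offers only six constants, so we encode the target in the wavenumbers of the solution. The route through quadratic systems and normal hyperbolicity follows [13, 15]. The design of Fourier sets with prescribed resonances comes from the conservative Schrödinger equation [16–18].

Section 2 defines the model and states the main theorem, and section 3 deduces high dimensional chaos. The proof of the theorem takes four steps. Section 4 reproduces any flow in a network of three-wave interactions. Section 5 builds that network from finitely many modes, and section 6 assigns wavenumbers to them. Section 7 passes to the full equation. Conclusions and limitations are in section 8.

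## 2. Model Overview

The GLNLS is
$$
i\partial_tu=\Big[-\frac D2\partial_x^2+iL+(N+iC)|u|^2+(S+iQ)|u|^4\Big]u,\qquad x\in\mathbb R/2\pi\mathbb Z. \tag{1}
$$
All coefficients are real. Positive values of $L,C,Q$ are gains and negative values are losses.

We work in the Banach algebra $\mathcal W$ of absolutely convergent Fourier series, with norm $\sum_k|u_k|$. Dispersion acts isometrically on $\mathcal W$. Thus (1) generates a local flow $\Phi^t$, jointly continuous and smooth in the initial condition. Every nonempty open subset of $\mathcal W$ contains a nonempty open subset of $H^1$.

A closed invariant manifold $\mathcal N$ is *normally hyperbolic* if the linearized flow preserves a continuous splitting $T\mathcal N\oplus E^s\oplus E^u$ with the following bounds, for some $a>2b>0$. Tangent vectors grow at most like $Ke^{b|t|}$. Vectors in $E^s$ in forward time, and in $E^u$ in backward time, decay like $Ke^{-a|t|}$. The *index* is $\dim E^u$. A manifold of index zero attracts a neighborhood exponentially.

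Let $X$ be a smooth vector field on a closed connected Riemannian manifold $Y$, with time-one map $X^1$. An invariant manifold $\mathcal M\subset\mathcal W$ *realizes $X$ to accuracy $\varepsilon$* if there are $C^1$ coordinates $(y,\phi)\in Y\times\mathbb T^{n'}$ on $\mathcal M$, a time $T>0$ and a frequency $\omega$ for which the map $F=(F_1,F_2)=e^{-i\omega T}\Phi^T$ preserves $\mathcal M$ and satisfies
$$
\operatorname{dist}_{C^1}\big(F_1(\cdot,\phi),X^1\big)<\varepsilon,\qquad
\|\partial_\phi F_1\|,\ \|\partial_yF_2\|,\ \|\partial_\phi F_2-\mathrm{Id}\|<\varepsilon. \tag{2}
$$
The torus carries a constant multiple of its standard metric.

For an integer $n$, consider the coefficients
$$
\begin{gathered}
-\tfrac13<Q\le0,\quad Q\ne-\tfrac14,\qquad S\ge1,\qquad D\ge72\sqrt{Q^2+S^2},\\
L=2n-1+(6n^2-5n)Q,\qquad C=-1-(6n-4)Q,\\
N=-(6n-4)S-\sqrt{144(Q^2+S^2)-1}.
\end{gathered} \tag{3}
$$

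**Theorem.** *For every $Y$, $X$ and $\varepsilon>0$ there is $n_0$ with the following property. For all $n\ge n_0$ and all coefficients (3), the GLNLS has infinitely many normally hyperbolic invariant manifolds realizing $X$ to accuracy $\varepsilon$. They are attracting if $Q<-1/4$, and have index $n-1$ if $Q>-1/4$. Each persists, with these properties, under all sufficiently small changes of the six coefficients.*

The cubic nonlinearity in (3) is attractive and the quintic one saturates it, as in the chaotic simulations of [4]. Taking $S$ large makes $N$ and $D$ arbitrarily large compared with $L,C,Q$. At $Q=0$ we have $L>0>C$, the signs surveyed in [4]. The attracting case has $L<0<C$.

We use two standard results.

**Persistence** [19–21]. Suppose that a $C^2$ flow in finite dimensions, or a $C^2$ map of a Banach space, has a normally hyperbolic $C^2$ manifold. Every sufficiently $C^1$-close $C^2$ system has a $C^1$-close normally hyperbolic manifold of the same index. It is the largest invariant set in a fixed neighborhood, and in finite dimensions it is $C^2$. The closeness required depends only on the original manifold, its splitting, the constants $K,a,b$ and bounds on the derivatives of the system.

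**Slow manifolds** [19, 22]. In finite dimensions, consider $\dot x=f_1(x,y)$, $\dot y=By+f_2(x,y)$. Suppose that $B$ has an exponential dichotomy and that $f_1,f_2$ and their derivatives are $O(\eta)$ on a ball. For small $\eta$ there is a locally invariant graph $y=h(x)$, with $h=O(\eta)$ in any fixed $C^r$ norm. The estimates involve $B$ only through its dichotomy constants. The graph can be chosen to respect a compact linear symmetry group and to be $C^r$ in parameters. Transverse rates are close to those of $B$. A normally hyperbolic manifold within the graph is therefore normally hyperbolic in the whole space, with index increased by the unstable dimension of $B$. The same holds near a compact piece of a manifold of transversally stable equilibria of a fast subsystem.

## 3. High Dimensional Chaos

**Corollary.** *For every $\ell\ge1$ and all sufficiently large $n$, the manifolds in the Theorem can be chosen so that:*

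1. *along every solution in $\mathcal M$, an $\ell$-dimensional space of infinitesimal perturbations grows at least like $2^{t/T}$;*
2. *the topological entropy on $\mathcal M$ is at least $\ell\log2/T$;*
3. *every attracting set of the flow on $\mathcal M$ has dimension at least $\ell$.*

*If $Q<-1/4$, property 1 holds for every initial condition in an open neighborhood of $\mathcal M$.*

*Proof.* Let $X$ be the suspension of $\ell$ copies of the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In a suitable metric, $DX^1$ multiplies three orthogonal invariant bundles, of dimensions $\ell,1,\ell$, by $(3+\sqrt5)/2$, $1$ and $(3-\sqrt5)/2$.

Write a tangent vector to $\mathcal M$ as $\zeta^u+\zeta'$, where $\zeta^u$ is its component in the first bundle. For small $\varepsilon$, (2) implies that $DF$ maps the cone $|\zeta'|\le|\zeta^u|$ strictly into itself and multiplies $|\zeta^u|$ there by at least $5/2$. Hence $F$ has a dominating expanded bundle of dimension $\ell$, tangent to unstable discs [20]. This gives property 1.

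Such a disc contains a constant times $2^{\ell k}$ points at mutual distance at least $2^{-k}$. Any two of them separate by a fixed amount within $k$ iterates, which gives property 2. An attracting set contains the unstable discs of its points, which gives property 3. The phase factor in $F$ is an isometry commuting with the flow and affects none of these statements.

At index zero all normal directions contract, so the expanded bundle dominates in the whole of $\mathcal W$. For a high iterate $F^k$, strict invariance of a cone and expansion by more than $2^k$ are open conditions. They therefore hold on a forward invariant neighborhood of $\mathcal M$. ∎

## 4. Three-Wave Networks

Fix a nonreal number $\gamma$. A *network* is a finite ordered set of nodes $\nu$, each with an amplitude $A_\nu\in\mathbb C$ and a rate $\lambda_\nu\in\mathbb C$. The first $d$ nodes are *roots*. Every later node $o$ has an ordered pair $(\mu,\nu)$ of earlier nodes as *parents*, possibly equal. The equations are $\dot A_\nu=\lambda_\nu A_\nu+\cdots$, where each such $o$ adds
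$$
A_\mu A_\nu\ \text{ to }\dot A_o,\qquad \gamma\bar A_\nu A_o\ \text{ to }\dot A_\mu,\qquad \bar A_\mu A_o\ \text{ to }\dot A_\nu. \tag{4}
$$

**Lemma 1.** *Given $Y,X,\varepsilon$, some network has a normally hyperbolic manifold $\mathcal N\cong Y\times\mathbb T^d$ of index zero on which the flow over a time $T_0$ is*
$$
(y,\theta)\mapsto\big(G(y),\theta+\rho(y)\big),\qquad \operatorname{dist}_{C^1}(G,X^1)<\varepsilon/2. \tag{5}
$$
*Its nodes and parents can be chosen independently of $\gamma$.*

*Proof. Step 1: a quadratic field.* Embed $Y$ in a Euclidean space. Extend $X$ to a tubular neighborhood with strong linear contraction of the normal fibers, and approximate the extension by a polynomial field. By persistence this field has a manifold of index zero with dynamics as close to $X$ as we wish.

For each monomial $\mathsf m$ of degree between two and the degree of the field, choose a factorization $\mathsf m=y_i\mathsf m'$. Introduce a variable obeying
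$$
\eta\,\dot y_{\mathsf m}=y_iy_{\mathsf m'}-y_{\mathsf m},
$$
and replace $\mathsf m$ by $y_{\mathsf m}$ in the original equations. For fixed $y$ the fast subsystem is affine and triangular with eigenvalues $-1$, and its equilibrium is $y_{\mathsf m}=\mathsf m(y)$. For small $\eta$, the two results of section 2 give a quadratic field $X'$ on some $\mathbb R^d$ with a manifold of the same kind.

*Step 2: intensities.* With a new small $\eta$, put $P_j(J)=\eta X'_j((J-\mathbf 1)/\eta)$ and consider
$$
\dot J_j=J_jP_j(J),\qquad P_j=\alpha_j+\sum_k\alpha_{jk}J_k+\sum_{k\le l}\alpha_{jkl}J_kJ_l. \tag{6}
$$
The substitution $J=\mathbf 1+\eta y$ gives $\dot y_j=(1+\eta y_j)X'_j(y)$. Hence (6) has the required manifold in the positive orthant.

*Step 3: the network.* Take $d$ roots with real rates, and write $J_j=|A_j|^2$. We specify every other node by its response $\chi=-1/\lambda$. Attach the following nodes, with real parameters $\xi$.

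- For each $(j,k)$, a node with parents $(j,k)$ and response $1+i\xi_{jk}$.
- For each $j$ and $k\le l$, two nodes $o_\pm$ with parents $(k,l)$ and responses $\chi_\pm=e^{\pm i\pi/4}$.
- For the same indices, two nodes $o'_\pm$ with parents $(j,o_\pm)$ and common response $\chi'=1+i\xi_{jkl}$.

All these nodes are damped. The system is invariant under independent phase rotations of the roots, each other node rotating by the sum of its parents' angles. For small root rates there is therefore an equivariant center manifold at the origin. On it, both $\dot J$ and the phase velocities of the roots depend only on $J$.

We compute its Taylor expansion at zero root rates. A child of roots $(j,k)$ has amplitude $\chi A_jA_k+O(|A|^4)$. By (4), the coefficient of $J_k$ in $\dot J_j/J_j$ is
$$
\text{constant}-2\xi_{jk}\operatorname{Im}\gamma. \tag{7}
$$

Next, $A_{o'_\pm}=\chi'\chi_\pm A_jA_kA_l+O(|A|^5)$. Through degree five, $\chi'$ enters the root equations in two ways. It contributes $2\gamma\chi'J_kJ_lA_j$ directly to $\dot A_j$. It also adds $\chi_\pm^2\chi'J_jA_kA_l$ to $A_{o_\pm}$. The second effect cancels, because the parents $k,l$ see the sum $A_{o_+}+A_{o_-}$ and $\chi_+^2+\chi_-^2=0$. This computation also holds when indices coincide. The coefficient of $J_kJ_l$ in $\dot J_j/J_j$ is thus
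$$
(\text{a polynomial in the parameters }\xi_{j'k'})-4\xi_{jkl}\operatorname{Im}\gamma. \tag{8}
$$

For small $\tau>0$, set $\lambda_j=\tau^2\alpha_j/2$. Choose $\xi_{jk}$ to make (7) equal to $\tau\alpha_{jk}$, and then $\xi_{jkl}$ to make (8) equal to $\alpha_{jkl}$. These parameters converge as $\tau\to0$. In the variables $J/\tau$ and $\tau^2t$, the intensity equations are (6) plus $O(\tau)$, in $C^2$ on compact subsets of the positive orthant. Persistence applies for small $\tau$.

Finally, restore the root phases. Their variations are time integrals of variations of $J$. Tangential growth is therefore still $O(e^{b|t|})$. The stable bundle lifts, because the corresponding integrals converge. This gives $\mathcal N$ and (5). ∎

## 5. Pumped Mode Interactions

### 5.1. The finite system

Write
$$
\beta=D/2,\qquad \hat C=C-iN,\qquad \hat Q=Q-iS,\qquad \kappa=12\hat Q,\qquad \Lambda=-\hat C-(6n-4)\hat Q.
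$$
The coefficients (3) give
$$
\operatorname{Re}\Lambda=1,\qquad |\Lambda|=|\kappa|,\qquad \beta\ge3|\kappa|. \tag{9}
$$

Expand $u=\sum_kv_k(t)e^{i(kx-\beta k^2t+\omega t)}$, with $\omega$ fixed below. Quintic interactions are indexed by *sextets* $(k_1,k_2,k_3;k_4,k_5,k_6)$ of integers whose two sides have equal sums. Each oscillates like $e^{-i\beta qt}$, where the even integer
$$
q=k_1^2+k_2^2+k_3^2-k_4^2-k_5^2-k_6^2
$$
is its *mismatch*. Cubic interactions are indexed by quartets in the same way. We identify interactions that differ by reordering a side or exchanging the sides. An interaction is *trivial* if its sides agree up to order.

Put $I_k=|v_k|^2$ and $M_r=\sum I_k^r$. The trivial parts of the spatial means of $|u|^4$ and $|u|^6$ are $2M_1^2-M_2$ and $6M_1^3-9M_1M_2+4M_3$. Differentiating, the linear and trivial terms in $\dot v_k$ sum to $(\Gamma_k-i\omega)v_k$, where
$$
\Gamma_k=L+\hat C(2M_1-I_k)+\hat Q(6M_1^2-3M_2-6M_1I_k+4I_k^2). \tag{10}
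$$

For now, keep only finitely many labeled modes, their trivial interactions and a list of *designed* sextets with six distinct entries. The resulting system is
$$
\dot v_k=(\Gamma_k-i\omega)v_k+\kappa\frac{\partial}{\partial\bar v_k}\sum_{\rm designed}2\operatorname{Re}\big(e^{-i\beta qt}v_{k_1}v_{k_2}v_{k_3}\bar v_{k_4}\bar v_{k_5}\bar v_{k_6}\big). \tag{11}
$$
The factor $12=3!\,2!$ in $\kappa$ counts orderings in $u^3\bar u^2$.

We use $n$ *pumps*, with intensities near one, and four weak modes for each node of the network. These are a signal $s$, an idler $s'$ and two tuning modes $w,w'$. Each node has the designed sextets
$$
(s,s',*;*,*,*),\qquad (s,*,*;w,*,*),\qquad (s',*,*;w',*,*), \tag{12}
$$
with $\beta q=0,-\Omega,-\Omega'$ respectively. Here $\Omega,\Omega'\in2\beta\mathbb Z$ depend on the node, and every asterisk is a pump used nowhere else. A node $o$ with parents $(\mu,\nu)$ also has the sextet
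$$
(s_\mu,*,*;s'_\nu,s_o,*),\qquad q=0. \tag{13}
$$
Let $n_0$ be the number of pumps required. Any further pumps belong to no designed sextet.

### 5.2. Reduction to a network

Define
$$
\gamma=\frac{\bar\Lambda\kappa}{\Lambda\bar\kappa},\qquad \sigma=\frac{\bar\Lambda\kappa^2}{2i}.
$$
By (3), $\kappa=-i|\kappa|e^{i\psi}$ and $\bar\Lambda=i|\kappa|e^{-i\psi'}$, where $-1/3<\psi\le0$ and $0<\psi'<1/11$. Hence $\gamma=e^{2i(\psi-\psi')}$ is nonreal, and $\sigma=-\frac12|\kappa|^3e^{i(2\psi-\psi')}$ is neither real nor imaginary. Take the network of Lemma 1 for this $\gamma$.

**Lemma 2.** *For all small $\delta>0$, the detunings $\Omega,\Omega'$ can be chosen so that (11), in a frame where it is autonomous, has a normally hyperbolic manifold $\mathcal N_\delta\cong\mathcal N\times\mathbb T^n$ with the index stated in the Theorem. As $\delta\to0$, its time-$T_0/\delta$ map converges in $C^1$ to the product of (5) and the identity.*

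*Proof.* First set all pump intensities to one and all weak modes to zero. By (3), the pumps have a common imaginary rate $\Gamma_k$, which defines $i\omega$. Every other mode has $\Gamma_k-i\omega=-\Lambda$. Differentiating (10), the pump deviations $z_k=I_k-1$ have linearization
$$
B=2(1+4Q)\,\mathrm{Id}-2(2+4Q)\,\mathbf 1\mathbf 1^{\mathsf T}. \tag{14}
$$
This matrix has one negative eigenvalue along $\mathbf 1$, and the eigenvalue $2(1+4Q)$ with multiplicity $n-1$.

We next remove the pump phases $\varphi\in\mathbb T^n$. Process the nodes in order, taking (13) before (12). Each sextet then introduces exactly one weak mode that has not yet been assigned a phase; root signals are assigned phase zero. Rotate that mode by the integer combination of pump phases that cancels the phase of the sextet. Rotate $w,w'$ also by $e^{-i\Omega t},e^{-i\Omega't}$. The equations become autonomous and independent of $\varphi$.

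Write the weak amplitudes as $\delta W$ and set $z=\delta^{3/2}Z$. Every designed sextet contains at least two weak modes, so
$$
\dot Z=BZ+O(\delta^{1/2}),\qquad \dot W=\mathcal AW+\delta\,\mathcal Q(W)+O(\delta^{3/2}),\qquad \dot\varphi=O(\delta^{3/2}). \tag{15}
$$
The quadratic term $\mathcal Q$ comes from (13). The errors hold with derivatives on bounded sets, uniformly in the detunings.

The matrix $\mathcal A$ has one block per node. In the variables $(s,\bar s',w,\bar w')$ this block is
$$
\begin{pmatrix}\mathcal A_0&\mathcal C\\ \mathcal C&\mathcal D\end{pmatrix},\qquad
\mathcal A_0=\begin{pmatrix}-\Lambda&\kappa\\ \bar\kappa&-\bar\Lambda\end{pmatrix},
$$
with $\mathcal C=\operatorname{diag}(\kappa,\bar\kappa)$ and $\mathcal D=\operatorname{diag}(-\Lambda-i\Omega,-\bar\Lambda+i\Omega')$. By (9), $\mathcal A_0$ has eigenvalues $0$ and $-2$. Its right and left null vectors, with pairing one, are $(1,\Lambda/\kappa)^{\mathsf T}$ and $\frac12(\bar\Lambda,\kappa)$.

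Suppose $1/\Omega,1/\Omega'=O(\delta)$. Since $\mathcal D^{-1}=O(\delta)$, a similarity $\mathrm{Id}+O(\delta)$ makes the block diagonal, with diagonal parts
$$
\mathcal A_0-\mathcal C\mathcal D^{-1}\mathcal C+O(\delta^2),\qquad \mathcal D+O(\delta).
$$
There is consequently one small eigenvalue,
$$
\sigma/\Omega+\bar\sigma/\Omega'+O(\delta^2), \tag{16}
$$
and the complementary flow is $O(e^{-t/2})$ uniformly in $\delta$. The numbers $\sigma,\bar\sigma$ are independent over $\mathbb R$, so the desired rate is $\lambda_\nu=c\sigma+c'\bar\sigma$ with real $c,c'$. Choose $\Omega,\Omega'\in2\beta\mathbb Z$ such that $1/(\delta\Omega)\to c$ and $1/(\delta\Omega')\to c'$. Then (16) equals $\delta\lambda_\nu+o(\delta)$.

The slow manifold theorem now applies to the $(Z,W)$ equations. On that manifold, up to $o(1)$, each node has $s=A$, $\bar s'=(\Lambda/\kappa)A$ and $w=w'=0$. Sextet (13) contributes the following terms to $\mathcal Q$:
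$$
\kappa s_\mu\bar s'_\nu\ \text{ for }s_o,\qquad \kappa s'_\nu s_o\ \text{ for }s_\mu,\qquad \bar\kappa\bar s_\mu s_o\ \text{ for }\bar s'_\nu.
$$
Applying the left null vector gives the three terms (4), each multiplied by $|\kappa|^2/2$. A common rescaling of the amplitudes removes this factor.

In the time $\delta t$, the reduced field thus converges in $C^1$ to the network, and the pump phase velocities tend to zero. Apply persistence, and restore the pump phases as in Lemma 1. The only unstable normal directions are those of (14). ∎

## 6. Wavenumber Selection

We must now find wavenumbers that have the designed resonances and no harmful ones. Fix an integer $R\ge2$ larger than the moduli of all designed mismatches. Call a sextet *primitive* if no integer appears on both sides. One family of primitive resonances is unavoidable, and is the family studied in [17]:
$$
\Big(a,a,\frac{3c-a}2;\ c,c,\frac{3a-c}2\Big),\qquad a\ne c,\quad a\equiv c \pmod 2. \tag{17}
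$$

A finite set $\mathcal K\subset\mathbb Z$, with a list of designed sextets in it, is *admissible* if:

- **(i)** the numbers $3a-c$, indexed by $(a,c)\in\mathcal K^2$, are pairwise more than $2R$ apart;
- **(ii)** every primitive sextet with $|q|\le R$ and at least four entries in $\mathcal K$, counted with multiplicity, is designed or has the form (17) with $a,c\in\mathcal K$.

In particular, distinct elements of $\mathcal K$ are more than $2R$ apart.

**Lemma 3.** *Let $\mathcal K$ be admissible, let $a\ne b$ belong to it, and let $h$ be an integer with $|2h|\le R$. One can add four integers and a designed sextet $(a,x_1,x_2;b,y_1,y_2)$ of mismatch $2h$ while preserving admissibility.*

*Proof.* Put $g=b-a$. For integers $p\equiv1$ and $m\equiv-h$ modulo $g$, set
$$
y_2=a+\frac{pm+h}{g},\quad x_1=y_2+g-m,\quad x_2=y_2+g-p,\quad y_1=y_2+g-p-m. \tag{18}
$$
Substitution shows that this is a sextet of mismatch $2h$.

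Regard these four *new* modes as polynomials in $(p,m)$, and the *old* modes of $\mathcal K$ as constants. Each new mode has leading term $pm/g$. Up to sign, their differences across the sextet are $p,m,p-g,m-g$, and their differences within a side are $p-m$ and $p+m-g$. Their only constant linear combinations are multiples of $x_1+x_2-y_1-y_2$.

Formula (18) parametrizes all rational solutions. Relabeling within a side, or exchanging the sides along with $(a,b,h)\mapsto(b,a,-h)$, therefore amounts to an affine change of $(p,m)$. We use these symmetries below.

The allowed pairs $(p,m)$ have positive density in $\mathbb Z^2$. We may therefore discard finitely many sets of density zero. We use three kinds:

- the zeros of a nonzero polynomial;
- the points where a polynomial that is not a square in $\mathbb Q[p,m]$ takes a square value, by the quantitative Hilbert irreducibility theorem [23];
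- the points where a rational function that is not a polynomial takes an integer value.

For the last kind, write the function as a quotient of coprime integer polynomials, with denominator depending on $m$, say. At such a point the denominator divides a fixed nonzero polynomial in $p$, obtained by eliminating $m$. For all but finitely many $p$ with $|p|\le H$, the divisor bound leaves $O(H^{1/2})$ values of $m$. The density is therefore zero.

*Condition (i).* A difference $3a_1-c_1-3a_2+c_2$ cannot have as its new part a nonzero multiple of $x_1+x_2-y_1-y_2$. If it is constant, its new modes must cancel through $a_1=a_2$ or $c_1=c_2$, and the old condition (i) applies. Otherwise it exceeds $2R$ in modulus outside a set of density zero.

*Condition (ii).* Only sextets with a new entry need attention. Select four entries $k_1,\dots,k_4$ in the enlarged set, at least one of them new, and let $r$ be the mismatch. There are finitely many such choices. We show that the remaining entries $j,k$ exist only on a set of density zero, unless the selected entries and $r$ belong to the new designed sextet or to (17). In those cases they determine $j,k$ up to order.

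We repeatedly use the following consequence of $|g|>2R$:
$$
r=\pm2h+2gl,\quad l\in\mathbb Z\quad\Longrightarrow\quad l=0. \tag{19}
$$

**Arrangement A: $(k_1,k_2,j;k_3,k_4,k)$.** Put $P=k_1+k_2-k_3-k_4$. The equations are
$$
k-j=P,\qquad P(j+k)=k_1^2+k_2^2-k_3^2-k_4^2-r.
$$
If $P$ is constant, the selected entries are $(x_1,x_2;y_1,y_2)$. Then $(j,k)=(a+l,b+l)$ and $r=2h-2gl$, so the sextet is designed by (19).

Otherwise we may assume that $P$ divides the right side as a polynomial. Equivalently, $P$ divides
$$
E=2(k_2-k_3)(k_2-k_4)-r.
$$

1. *Only $k_1$ is new.* Then $E$ is a nonzero constant, which is impossible.

2. *Only $k_1,k_2$ are new.* Modulo $P$ we have $2E=(k_1-k_2)^2-(k_3-k_4)^2-2r$. The leading term of $P$ is a multiple of $pm$, so $k_1=k_2$. The remaining constant must vanish, which forces $k_3=k_4$ and $r=0$. This is (17).

3. *Only $k_1,k_3$ are new.* On the line $P=0$, the equation $E=0$ makes $k_3$ constant. The line must be parallel to an axis, so we may take $(k_1,k_3)=(x_1,y_1)$. Since $g(y_1-a)=(p-g)(m-g)+h$, the line is $p=g$. Hence $k_4-k_2=g$ and $r=2h-2g(k_2-a)$. By (19), the sextet is designed.

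4. *Only $k_1$ is old.* Both $P$ and $E$ have degree two, so the leading term of $E$ is a multiple of $pm$. We may take $(k_2,k_3,k_4)=(y_2,x_1,x_2)$. Then $E=2(p-g)(m-g)-r$ and $-gP=(p-g)(m-g)+h+g(b-k_1)$. Thus $r=-2h-2g(b-k_1)$, and the sextet is designed.

5. *All four are new.* The product $(k_2-k_3)(k_2-k_4)$ is constant on the line $P=0$. Suppose one factor vanishes there, say $k_2-k_3$. Then so does $k_1-k_4$. No two of the six differences of new modes are proportional, so $k_1=k_2$, $k_3=k_4$ and $r=0$, giving (17). Otherwise all four differences across the sides are nonzero constants on the line. Differences issuing from one new mode have pairwise independent linear parts, so again $k_1=k_2$ and $k_3=k_4$. This contradicts $P=0$.

**Arrangement B: $(k_1,k_2,k_3;k_4,j,k)$.** Put $u_i=k_i-k_4\ne0$. The sum $j+k$ is determined, and
$$
(j-k)^2=\Theta:=u_1^2+u_2^2+u_3^2-2(u_1u_2+u_2u_3+u_3u_1)-2r.
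$$
We may assume that $\Theta=V^2$ in $\mathbb Q[p,m]$. We count the $u_i$ of degree two, that is, the differences between a new and an old mode.

1. *Three.* The leading term of $\Theta$ is $-3(pm/g)^2$, which is not a square.

2. *Two, say $u_1,u_2$.* Here $\Theta=(u_1-u_2)^2+u_3^2-2u_3(u_1+u_2)-2r$. If $k_4$ is new, this has degree three and is not a square. If $k_4$ is old, its leading part is $\varpi^2-4u_3pm/g$, where $\varpi$ is the linear part of $k_1-k_2$. For this to be a square, $\varpi$ must involve both variables. We may then take $(k_1,k_2)=(x_1,x_2)$, and necessarily $u_3=-g$. Now
$$
\Theta=(p+m-g)^2+4h+4g(b-k_4)-2r.
$$
The added constant must vanish, and (19) gives the designed sextet.

3. *One, say $u_1$.* With $U=u_1-u_2-u_3$ we have $(U-V)(U+V)=4u_2u_3+2r$. Choose the sign of $V$ so that $U+V$ has degree two. Then $c=U-V$ is constant and
$$
c(2U-c)=4u_2u_3+2r.
$$
If $k_4$ is old, the right side is a nonzero constant, which is impossible. If $k_4$ is new, the leading term of $u_2u_3$ is a multiple of $pm$, and we may take $(k_2,k_3,k_4)=(x_1,x_2,y_1)$. Comparing coefficients gives $c=-2g$ and $r=2h+2g(a-k_1)$. The sextet is designed.

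4. *None.* All four entries are new. Take $k_4=y_1$, so that $u_i\in\{p,m,p+m-g\}$. The leading part of $\Theta$ is $-4pm$, $\varpi'(\varpi'-4\varpi)$ or $-3\varpi^2$, with independent linear forms $\varpi,\varpi'$. None is a square.

This exhausts the cases. ∎

The construction starts from $\{0,g\}$ with $g>2R$. This set satisfies (i). It satisfies (ii) because arrangement A requires $2g\mid r$, while arrangement B gives $\Theta=-3g^2-2r<0$. A single unconstrained mode can be added by applying Lemma 3 and keeping only $x_1$.

Now treat the nodes in order. The signal of a root is unconstrained. Any other signal is created by (13), with $(a,b)=(s_\mu,s'_\nu)$. The first sextet in (12) is created with $a=s$ and $b$ an unconstrained pump. The other two use $(a,b)=(s,w)$ and $(s',w')$, with $w,w'$ unconstrained. Surplus pumps are also unconstrained. Thus, **for every sufficiently large $R$, the modes of (11) can be placed on an admissible set $\mathcal K$.**

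## 7. Convergence and Robustness

### 7.1. Resonant terms

Call a mode *exterior* if it is not in $\mathcal K$. Split the exact equation for $v$ as
$$
\dot v=\mathcal R_t(v)+\mathcal O_t(v)+\mathcal E_t(v). \tag{20}
$$
The term $\mathcal E_t$ contains all monomials with at least two exterior factors. Of the other monomials, those with $|q|>R$ form $\mathcal O_t$. The rest, with the linear term, form $\mathcal R_t$.

The primitive sextets in $\mathcal R_t$ are listed in (ii). Any other sextet reduces, after deleting a common entry, to a quartet with at least two entries in $\mathcal K$. The cubic terms give such quartets directly.

A nontrivial quartet $(k_1,k_2;k_3,k_4)$ has $|q|=2|k_1-k_3||k_2-k_3|$, with both factors nonzero. If $|q|\le R$, all its entries lie within $R$ of one another. By (i) it must be a sideband interaction $(a,a;a+l,a-l)$ with $a\in\mathcal K$.

Sideband interactions and the sextets (17) each have exactly two exterior entries. Consequently $\dot v=\mathcal R_t(v)$ consists of the closed system (11) on $\mathcal K$ and a homogeneous linear equation for the exterior modes.

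### 7.2. Decay of the exterior modes

First evaluate that linear equation at unit pump intensities and zero weak amplitudes. By (i), every exterior mode belongs to at most one coupled pair. After diagonal phase rotations there are three kinds of block.

- An uncoupled mode has rate $-\Lambda$, with real part $-1$.

- A pair from (17), with $a,c$ pumps, has matrix $\left(\begin{smallmatrix}-\Lambda&3\hat Q\\3\hat Q&-\Lambda\end{smallmatrix}\right)$. This matrix is normal, and its eigenvalues have real parts $-1\pm3Q<0$.

- For the sidebands of a pump, counting orderings gives the coupling $\hat C+[6(n-1)+2]\hat Q=-\Lambda$. The matrix on $(v_{a+l},\bar v_{a-l})$ is $-\mathrm{Id}+\mathcal H$, where
$$
\mathcal H=\begin{pmatrix}-i\Delta&-\Lambda\\-\bar\Lambda&i\Delta\end{pmatrix},\qquad \Delta=\beta l^2+\operatorname{Im}\Lambda\ge2|\kappa|.
$$
Since $\mathcal H^2=-(\Delta^2-|\kappa|^2)\mathrm{Id}$, we have $\|e^{t\mathcal H}\|\le1+\sqrt3$.

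The exterior propagator therefore has norm at most $3e^{-(1-3|Q|)t}$ in $\ell^1$.

Along $\mathcal N_\delta$, (15) shows that the coefficients, including the velocities of the pump phases just removed, differ from these by $O(\delta)$ in operator norm. The algebra property of $\ell^1$ makes this bound independent of $R$ and of the wavenumbers. For small $\delta$, Gronwall's inequality bounds the propagator by
$$
3e^{-(1-3|Q|)t/2}. \tag{21}
$$

### 7.3. Proof of the Theorem

Scale the metric on the torus so that $\|D\rho\|<\varepsilon/2$ in (5). Fix a small $\delta$ such that $T=T_0/\delta$ is a multiple of $2\pi/\beta$. Take it small enough that (21) holds and that the map in Lemma 2 satisfies (2). The dispersion and detuning rotations equal the identity at time $T$. Hence the time-$T$ map of (20) is exactly $f=e^{-i\omega T}\Phi^T$.

Let $f_0$ be the time-$T$ map of $\mathcal R_t$. Tangential rates on $\mathcal N_\delta$ are $O(\delta)$. By Lemma 2 and (21), $\mathcal N_\delta\times\{0\}$ is normally hyperbolic for $f_0$, with all exterior modes in the stable bundle. System (11) does not depend on $R$. The manifold, its splitting, its rate constants and the $C^2$ bounds on $f_0$ are therefore uniform in $R$.

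It remains to compare $f$ with $f_0$. Divide each monomial of $\mathcal O_t$ by $-i\beta q$ to obtain a polynomial map $H_t$ with $\partial_tH_t=\mathcal O_t$. On bounded subsets of $\ell^1$, this map and its derivatives in $v$ are $O(1/R)$. The variable $\tilde v=v-H_t(v)$ then satisfies
$$
\dot{\tilde v}=\mathcal R_t(\tilde v)+\mathcal E_t(\tilde v)+O(1/R)
$$
in $C^2$.

Measure exterior amplitudes in units of $R^{-1/2}$. This leaves $\mathcal R_t$ unchanged, by its structure in section 7.1. The term $\mathcal E_t$ is at least quadratic in the exterior modes, so it becomes $O(R^{-1/2})$ in $C^2$. So do the remainder and $H_t$. Gronwall's inequality on the fixed interval $[0,T]$ gives
$$
\|f-f_0\|_{C^2}=O(R^{-1/2})
$$
on a fixed neighborhood in the rescaled variables. For large $R$, persistence provides a normally hyperbolic manifold $\mathcal M$ for $f$. It has the stated index and satisfies (2).

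The flow commutes with $f$, so $\Phi^t(\mathcal M)$ is also invariant under $f$. For small $|t|$ it lies in the neighborhood where $\mathcal M$ is the largest invariant set. Thus $\Phi^t(\mathcal M)=\mathcal M$ for small $t$, and hence for all $t$. The same argument gives invariance under constant phase rotations.

On $\mathcal M$, the modes of intensity near one are exactly the pumps. Their spacing exceeds $2R$, so letting $R\to\infty$ produces infinitely many disjoint manifolds.

Finally, $f$ depends continuously in $C^2$ on $N,S,L,C,Q$. A change of $D$ is equivalent to a change of those five coefficients and a rescaling of time. Persistence therefore holds on an open set of all six coefficients. ∎

## 8. Conclusions

The nine behaviors found in [4] belong to a repertoire that no finite list can exhaust. Up to phases and an arbitrarily small error, the GLNLS contains every smooth flow on a closed manifold, on invariant manifolds of infinite lifetime. For open sets of coefficients and initial data it has chaotic motion with arbitrarily many positive Lyapunov exponents. The absence of high dimensional chaos in earlier simulations is therefore not a limitation of the equation itself.

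The result has three limits. First, attraction is proved only for $L<0<C$ and $Q<0$. For the signs surveyed in [4] our manifolds are saddles of finite index, and the existence of attracting ones remains open. Second, we do not claim that an attracting manifold is transitive, and we do not compute a correlation dimension. Third, the solutions have sparse spectra with very widely spaced wavenumbers. They are not soliton trains, and the proof does not establish chaos for the particular trajectories simulated in [4]. It would be useful to know how few modes suffice for such dynamics within the passband of a real film.

## References

[1] I. S. Aranson and L. Kramer, *Rev. Mod. Phys.* **74**, 99 (2002).

[2] I. Carusotto and C. Ciuti, *Rev. Mod. Phys.* **85**, 299 (2013).

[3] Z. Wang et al., Chaotic spin-wave solitons in magnetic film feedback rings, *Phys. Rev. Lett.* **107**, 114102 (2011).

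[4] J. Q. Anderson, R. A. Ryan, M. Wu and L. D. Carr, Complex solitary wave dynamics, pattern formation, and chaos in the gain-loss nonlinear Schrödinger equation, arXiv:1310.7550.

[5] J. Q. Anderson et al., Physical realization of complex dynamical pattern formation in magnetic active feedback rings, arXiv:2003.10541.

[6] J. Scheuer and B. A. Malomed, Stable and chaotic solutions of the complex Ginzburg-Landau equation with periodic boundary conditions, arXiv:nlin/0112012.

[7] B. A. Malomed and A. A. Nepomnyashchy, Onset of chaos in the generalized Ginzburg-Landau equation, *Phys. Rev. A* **42**, 6238 (1990).

[8] M. Clerc, P. Coullet and E. Tirapegui, Reduced description of the confined quasi-reversible Ginzburg-Landau equation, *Prog. Theor. Phys. Suppl.* **139**, 337 (2000).

[9] D. Turaev and S. Zelik, Analytical proof of space-time chaos in Ginzburg-Landau equations, *Discrete Contin. Dyn. Syst.* **28**, 1713 (2010).

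[10] I. Ovsyannikov, D. Turaev and S. Zelik, Bifurcation to chaos in the complex Ginzburg-Landau equation with large third-order dispersion, arXiv:1410.0825.

[11] M. Cadiot, The Navier-Stokes equations are chaotic, arXiv:2612.09214.

[12] P. Poláčik, High-dimensional ω-limit sets and chaos in scalar parabolic equations, *J. Differential Equations* **119**, 24 (1995).

[13] S. Vakulenko, Navier-Stokes equations under Marangoni boundary conditions generate all hyperbolic dynamics, arXiv:1511.02047.

[14] T. Tao, On the universality of potential well dynamics, *Dyn. Partial Differ. Equ.* **14**, 219 (2017).

[15] F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, arXiv:2104.00647.

[16] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schrödinger equation, *Invent. Math.* **181**, 39 (2010).

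[17] B. Grébert and L. Thomann, Resonant dynamics for the quintic nonlinear Schrödinger equation, *Ann. Inst. H. Poincaré C* **29**, 455 (2012).

[18] M. Procesi and C. Procesi, A normal form for the Schrödinger equation with analytic non-linearities, *Commun. Math. Phys.* **312**, 501 (2012).

[19] N. Fenichel, *Indiana Univ. Math. J.* **21**, 193 (1971); *J. Differential Equations* **31**, 53 (1979).

[20] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

[21] P. W. Bates, K. Lu and C. Zeng, *Mem. Amer. Math. Soc.* **135**, no. 645 (1998); *Invent. Math.* **174**, 355 (2008).

[22] A. Vanderbauwhede, Centre manifolds, normal forms and elementary bifurcations, *Dynamics Reported* **2**, 89 (1989).

[23] J.-P. Serre, *Topics in Galois Theory*, chapter 3 (Jones and Bartlett, 1992).
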